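\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\scE}{\mathcal{E}}
\newcommand{\scF}{\mathcal{F}}
\newcommand{\scH}{\mathcal{H}}
\newcommand{\scK}{\mathcal{K}}
\newcommand{\scL}{\mathcal{L}}
\newcommand{\scM}{\mathcal{M}}
\newcommand{\scO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coh}{coh}
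\DeclareMathOperator{\module}{mod}
\DeclareMathOperator{\pr}{pr}

\title{Dimer models and resolutions of the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ishii and Ueda proved that if the tautological bundle associated with a
non-degenerate dimer model is a tilting bundle whose endomorphism algebra is
the path algebra, then it keeps these properties when one generic stability
parameter is replaced by another. We give a short proof which needs no
wall-crossing, and uses neither the theorem of Bridgeland, King and Reid nor
the intersection theorem behind it. The main point is that the determinant of
an explicit square matrix can vanish only in codimension two, and therefore
vanishes nowhere.
\end{abstract}

\section{Introduction}

This paper is concerned with
\begin{itemize}
 \item tautological bundles on moduli spaces of quiver representations,
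 \item their dependence on the stability parameter, and
 \item resolutions of the diagonal
\end{itemize}
in the setting of dimer models.

A dimer model $G$ determines a quiver $\Gamma$ with relations, whose path
algebra is written $\bC\Gamma$. Let $\scM_\theta$ be King's moduli space
\cite{King} of $\theta$-stable $\bC\Gamma$-modules of dimension vector
$(1,\dots,1)$, and let $\scE_\theta$ be its tautological bundle. When $G$ is
non-degenerate and $\theta$ is generic, $\scM_\theta$ is a smooth toric 3-fold
with trivial canonical bundle \cite{IU08}. Following \cite{IU16}, we name two
properties that $\theta$ may have:
\begin{itemize}
 \item[(\textbf{T})] $\scE_\theta$ is a tilting object of
 $D^b\coh\scM_\theta$. That is, it is \emph{acyclic}
 ($\Ext^i(\scE_\theta,\scE_\theta)=0$ for $i\ne0$) and a \emph{generator}
 ($\Ext^*(\scE_\theta,\scF)=0$ only for $\scF\cong0$).
 \item[(\textbf{E})] The action map $\bC\Gamma\to\End\scE_\theta$ is bijective.
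\end{itemize}
Our purpose is to give a simple proof of the main theorem of \cite{IU16}:

\begin{theorem}[{Ishii and Ueda \cite[Theorem 1.1]{IU16}}] \label{th:main}
Let $\theta$ and $\eta$ be generic stability parameters for a non-degenerate
dimer model. If $\theta$ satisfies \textup{(\textbf{T})} and
\textup{(\textbf{E})}, then so does $\eta$.
\end{theorem}

The proof gives slightly more, since it never uses the assumption that
$\scE_\theta$ is a generator.

We know of two earlier proofs. Ishii and Ueda classify the walls in the space
of stability parameters, and follow the tautological bundle across each type of
wall by a spherical twist, a flop functor or an EZ-transform. They also point
out that the theorem follows from the work of Bridgeland, King and Reid
\cite{BKR}, as extended to non-commutative crepant resolutions by Van den Bergh
\cite[Theorem 6.3.1]{VdB}. This second proof is the shorter one. It compares
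Ext groups of points by means of the new intersection theorem and the
Kodaira--Spencer map. It then applies Bridgeland's criteria \cite{Bridgeland}
for full faithfulness and for equivalence, which call for spanning classes,
adjoints on both sides, Serre functors and indecomposability.

Our proof has two steps. We first show that an explicit four-term complex of
vector bundles resolves the diagonal of $\scM_\eta$. Off the diagonal the
complex reduces to a square matrix, and its exactness is read off from the
determinant. No derived category appears in this step. We then obtain both the
acyclicity of $\scE_\eta$ and (\textbf{E}) from a single distinguished
triangle, with one use of Grothendieck duality. Apart from textbook facts, we
quote only the existence and the basic geometry of the moduli spaces
\cite{King,IU08}, which are also the starting point of \cite{IU16}.

Several of the ideas come from earlier work. For McKay quivers, the complex is
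that of Ito and Nakajima \cite[Section 4]{IN}, which in turn follows Kronheimer
and Nakajima \cite{KN}. Ito and Nakajima prove its exactness off the diagonal,
for Hilbert schemes of abelian group orbits, by an analysis of torus-invariant
ideals, and they extend exactness across the diagonal by a depth argument. We
keep a depth argument and replace the analysis of ideals by the determinant.
The idea of counting the dimension of the non-exact locus is from \cite{BKR},
and the determinant amounts to the trivial, length one, case of the
intersection theorem. Our last step is a direct form of the principle that a
semiorthogonal decomposition of a Calabi--Yau category is orthogonal
\cite{Bridgeland,BKR}. The contribution of this paper is that these elementary
pieces suffice for Theorem \ref{th:main}. The method of \cite{BKR,VdB} covers
many other algebras, and it proves the smoothness of the moduli space, which
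here is known in advance. The wall-crossing of \cite{IU16} shows in addition
that every projective crepant resolution is a moduli space; we do not reprove
that corollary.

Here is the plan of the paper. In Section \ref{sc:moduli}, we collect what we
need about dimer models and moduli spaces. In Section \ref{sc:complex}, we
write down the complex and compute its fibers. In Section \ref{sc:diagonal}, we
show that it resolves the diagonal. In Section \ref{sc:change}, we deduce
Theorem \ref{th:main}.

\section{Dimer models and moduli spaces} \label{sc:moduli}

A \emph{dimer model} is a finite bipartite graph on an oriented real 2-torus,
with simply-connected faces and without univalent nodes. It is
\emph{non-degenerate} if each edge belongs to a perfect matching. Its dual
graph is made into a quiver $Q=(Q_0,Q_1,s,t)$ by letting the arrows run
clockwise around white nodes and counterclockwise around black nodes. Each
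arrow $a$ thus lies on a cycle $a\,p_+(a)$ around a white node and on a cycle
$a\,p_-(a)$ around a black node, where $p_\pm(a)$ are paths from $t(a)$ to
$s(a)$. We set
\[
 A=\bC\Gamma=\bC Q/(r_a\mid a\in Q_1),\qquad r_a=p_+(a)-p_-(a).
\]
Paths are composed from right to left, and $e_v$ is the idempotent at a vertex
$v$. Modules are left modules, and we write $M_v=e_vM$.

A \emph{stability parameter} is a homomorphism $\theta:\bZ^{Q_0}\to\bZ$
vanishing on $(1,\dots,1)$. A module with this dimension vector is
\emph{$\theta$-stable} (resp.\ \emph{$\theta$-semistable}) if $\theta$ is
positive (resp.\ non-negative) on the dimension vectors of its non-zero proper
submodules. One calls $\theta$ \emph{generic} if the two notions agree. By
Schur's lemma, a non-zero homomorphism between $\theta$-stable modules is an
isomorphism, and the endomorphisms of a $\theta$-stable module are scalars.

These $\theta$-stable modules have a fine moduli scheme $\scM_\theta$
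\cite[Proposition 5.3]{King}. The universal family $\scE_\theta$ is a direct
sum of line bundles indexed by $Q_0$, and we normalize it so that the summand
at a fixed vertex is trivial. Modules on which every arrow is non-zero are
simple, and so are stable for all parameters. They form an open subscheme
$\bT\subset\scM_\theta$, which is an algebraic torus. Neither $\bT$ nor the
family $\scE_\theta|_\bT$ depends on $\theta$.

\begin{theorem}[{\cite[Proposition 5.1 and Theorem 6.4]{IU08}}] \label{th:IU08}
For a non-degenerate dimer model, there is a normal Gorenstein affine toric
3-fold $X=\Spec R$ with dense torus $\bT$ and with the following property. For
every generic $\theta$, the scheme $\scM_\theta$ is smooth and irreducible with
trivial canonical bundle, and the identity of $\bT$ extends to a projective
toric morphism $\scM_\theta\to X$.
\end{theorem}

In particular, $\Gamma(\scO_{\scM_\theta})=R$, and the inverse image of
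$\bT\subset X$ in $\scM_\theta$ is $\bT$.

For the rest of the paper, the dimer model is non-degenerate, and $\theta$ is a
generic parameter such that $\scE_\theta$ is acyclic and $A=\End\scE_\theta$.
Multiplication by functions then makes $R$ a central subring of $A$. Since
$\scM_\theta\to X$ is proper, $A$ is a finite $R$-module, and hence is
Noetherian. Let $\eta$ be any generic parameter, possibly $\theta$ itself, and
write
\[
 \pi:Y=\scM_\eta\to X,\qquad \scE=\scE_\eta=\bigoplus_{v\in Q_0}\scL_v .
\]
The fiber of $\scE$ at a closed point $y\in Y$ is denoted by $E_y$.

\begin{lemma} \label{lm:center}
The action map $A\to\End\scE$ is injective and $R$-linear. In particular,
$f\in R$ acts on $E_y$ as the scalar $f(\pi(y))$.
\end{lemma}

\begin{proof}
An endomorphism of $\scE$ or of $\scE_\theta$ is determined by its restriction
to the dense open set $\bT$, where the two families agree. Both assertions hold
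for $\scE_\theta$, so they hold for $\scE$.
\end{proof}

\section{The complex associated with a dimer model} \label{sc:complex}

We use the standard complex $P_3\to P_2\to P_1\to P_0$ of $A$-bimodules
attached to a quiver with potential \cite{Bocklandt,Ginzburg}, without assuming
that it is exact. Its terms are
\[
 P_0=P_3=\bigoplus_{v}Ae_v\otimes e_vA,\quad
 P_1=\bigoplus_{a}Ae_{t(a)}\otimes e_{s(a)}A,\quad
 P_2=\bigoplus_{a}Ae_{s(a)}\otimes e_{t(a)}A.
\]
Denote the evident generators of $P_0$, $P_1$, $P_2$, $P_3$ by $[v]$, $[a]$,
$[a^*]$, $[v^*]$, and define a linear map $\partial:\bC Q\to P_1$ by
\[
 \partial(a_n\cdots a_1)=\sum_i a_n\cdots a_{i+1}[a_i]a_{i-1}\cdots a_1 .
\]
The differentials are
\[
 d_1[a]=a[s(a)]-[t(a)]a,\quad
 d_2[a^*]=\partial r_a,\quad
 d_3[v^*]=\sum_{t(a)=v}a[a^*]-\sum_{s(a)=v}[a^*]a .
\]
The sum $d_1\partial r_a$ telescopes to $r_a[t(a)]-[s(a)]r_a$, which vanishes
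because $r_a=0$ in $A$. For the same reason, the Leibniz rule gives
\[
 d_2d_3[v^*]=\partial\Big(\sum_{t(a)=v}ar_a-\sum_{s(a)=v}r_aa\Big).
\]
This is zero, since in $\bC Q$ each of the two sums consists of the cycles at
$v$ around white nodes minus those around black nodes. Thus $P_\bullet$ is a
complex.

The algebra $A$ acts on $\scE$ from the left and on $\scE^\vee$ from the right.
Substituting $\scL_v^\vee\boxtimes\scL_w$ for $Ae_v\otimes e_wA$, we get a
complex $\scK_\bullet$ of vector bundles on $Y\times Y$:
\[
 \bigoplus_v\scL_v^\vee\boxtimes\scL_v
 \xrightarrow{d_3}\bigoplus_a\scL_{s(a)}^\vee\boxtimes\scL_{t(a)}
 \xrightarrow{d_2}\bigoplus_a\scL_{t(a)}^\vee\boxtimes\scL_{s(a)}
 \xrightarrow{d_1}\bigoplus_v\scL_v^\vee\boxtimes\scL_v .
\]
Its fiber at a closed point $(y,z)$ is
$E_y^\vee\otimes_AP_\bullet\otimes_AE_z$.

\begin{lemma} \label{lm:fiber}
The homology of this fiber satisfies
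\[
 H_0\cong\Hom_A(E_z,E_y)^\vee,\qquad
 H_1\cong\Ext^1_A(E_z,E_y)^\vee,\qquad
 H_3\cong\Hom_A(E_y,E_z).
\]
\end{lemma}

\begin{proof}
Put $M=E_z$ and $N=E_y$. The map $d_3$ sends
$(f_v)\in\bigoplus_v\Hom(N_v,M_v)$ to $(f_{t(a)}a-af_{s(a)})_a$, so its kernel
is $\Hom_A(N,M)$. Likewise $d_1^\vee$ sends
$(g_v)\in\bigoplus_v\Hom(M_v,N_v)$ to $(ag_{s(a)}-g_{t(a)}a)_a$, so its kernel
is $\Hom_A(M,N)$. An element $(\xi_a)\in\bigoplus_a\Hom(M_{s(a)},N_{t(a)})$ is
killed by $d_2^\vee$ exactly when the matrices
$\left(\begin{smallmatrix}a&\xi_a\\0&a\end{smallmatrix}\right)$ on $N\oplus M$
satisfy the relations, that is, when they define an extension of $M$ by $N$.
It lies in the image of $d_1^\vee$ exactly when this extension splits.
\end{proof}

\section{Resolution of the diagonal} \label{sc:diagonal}

Let $\Delta\subset Y\times Y$ be the diagonal. The pairings between
$\scL_v^\vee$ and $\scL_v$ define a surjection $\scK_0\to\scO_\Delta$ which
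vanishes on the image of $d_1$.

\begin{proposition} \label{pr:diagonal}
The following sequence is exact:
\begin{equation} \label{eq:diagonal}
 0\to\scK_3\to\scK_2\to\scK_1\to\scK_0\to\scO_\Delta\to0 .
\end{equation}
\end{proposition}

We divide the proof into three lemmas.

\begin{lemma} \label{lm:off}
The complex $\scK_\bullet$ is exact on the complement of $\Delta$.
\end{lemma}

\begin{proof}
On this open set, $d_3$ is injective and $d_1$ is surjective on every fiber, by
Lemma \ref{lm:fiber} and Schur's lemma. Hence $d_2$ induces a map
\[
 \delta:\Coker d_3\to\Ker d_1
\]
between vector bundles of the same rank $|Q_1|-|Q_0|$. We must show that
$\det\delta$ has no zero.

If $\det\delta$ vanishes at $(y,z)$, then $\Ext^1_A(E_z,E_y)\ne0$ by Lemma
\ref{lm:fiber}. This forces $\pi(y)=\pi(z)$. Indeed, otherwise some central
element $f\in R$ would act on $E_y$ and $E_z$ by different scalars (Lemma
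\ref{lm:center}), and its eigenspaces would split every extension. Since
$y\ne z$ and $\pi$ is an isomorphism over $\bT$, neither point lies in $\bT$.
So the zero locus of $\det\delta$ is contained in
$(Y\setminus\bT)\times(Y\setminus\bT)$, which has codimension two. A non-empty
zero locus of a section of a line bundle has codimension at most one, so this
one is empty.
\end{proof}

The next lemma is a case of the acyclicity lemma of Peskine and Szpiro
\cite{PS}, for which we give a direct proof.

\begin{lemma} \label{lm:on}
The complex $\scK_\bullet$ is exact in positive degrees on all of $Y\times Y$.
\end{lemma}

\begin{proof}
Let $W\subset Y\times Y$ be an affine open set, and put $U=W\setminus\Delta$.
As $W$ is smooth and $\Delta$ has codimension three, the local cohomology of a
vector bundle along $\Delta$ vanishes in degrees below three. Hence
$\Gamma(U,\scK_i)=\Gamma(W,\scK_i)$ and $H^1(U,\scK_i)=0$. By Lemma
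\ref{lm:off}, the sequence $0\to\scK_3\to\scK_2\to\Ker d_1\to0$ is exact on
$U$. Its sections over $U$ therefore form an exact sequence
\[
 0\to\Gamma(W,\scK_3)\to\Gamma(W,\scK_2)
  \to\Ker\big(\Gamma(W,\scK_1)\to\Gamma(W,\scK_0)\big)\to0 . \qedhere
\]
\end{proof}

\begin{lemma} \label{lm:H0}
The surjection from $\scH=\Coker d_1$ to $\scO_\Delta$ is an isomorphism.
\end{lemma}

\begin{proof}
The fibers of $\scH$ have dimension at most one, by Lemma \ref{lm:fiber} and
Schur's lemma. So locally $\scH\cong\scO_Z$ for a closed subscheme $Z$, and
$Z\supset\Delta$ because $\scH$ surjects onto $\scO_\Delta$. It suffices to
show $Z\subset\Delta$.

The surjection $\scK_0|_Z\to\scO_Z$ amounts to a collection of maps
$\pr_2^*\scL_v|_Z\to\pr_1^*\scL_v|_Z$. They commute with the arrows, since the
surjection kills the image of $d_1$. We thus have a homomorphism
$\pr_2^*\scE|_Z\to\pr_1^*\scE|_Z$ of families of stable modules which is
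non-zero at every closed point. By Schur's lemma it is invertible on each
fiber, and hence is an isomorphism. Since $Y$ is a fine moduli scheme, the
morphisms $\pr_1|_Z$ and $\pr_2|_Z$ are equal. This means that $Z$ is a
subscheme of $\Delta$.
\end{proof}

Proposition \ref{pr:diagonal} is now proved. Its special case $\eta=\theta$
has the following consequence.

\begin{corollary} \label{cr:resolution}
The complex $P_\bullet$, augmented by the multiplication map $P_0\to A$, is a
resolution of the bimodule $A$.
\end{corollary}

\begin{proof}
Take $\eta=\theta$ and tensor \eqref{eq:diagonal} with
$\scE\boxtimes\scE^\vee$. The assumption on $\theta$ and the K\"unneth formula
give
\[
 \bR\Gamma\big((\scE\otimes\scL_v^\vee)\boxtimes(\scL_w\otimes\scE^\vee)\big)
  =Ae_v\otimes e_wA,\qquad
 \bR\Gamma(\scE\otimes\scE^\vee)=A .
\]
No term has higher cohomology, so the sequence of global sections is exact.
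This sequence is $0\to P_3\to P_2\to P_1\to P_0\to A\to0$.
\end{proof}

\section{Change of stability parameters} \label{sc:change}

The resolution in Corollary \ref{cr:resolution} splits as a complex of right
modules, so $P_\bullet\otimes_AM$ is a projective resolution of any module $M$.
Hence the Noetherian ring $A$ has global dimension at most three. Every object
of the bounded derived category $D^b\module A$ of finitely generated modules
is therefore represented by a bounded complex of finitely generated projective
modules. Consider the functors
\begin{align*}
 \Phi&=\bR\Gamma(\scE\otimes-)=\bR\Hom(\scE^\vee,-):
   D^b\coh Y\to D^b\module A,\\
 \Psi&=\scE^\vee\otimes_A^{\bL}-:D^b\module A\to D^b\coh Y .
\end{align*}
The cohomology of $\Phi(\scF)$ is finitely generated, even over $R$, by the
properness of $\pi$ and Lemma \ref{lm:center}. By the tensor-Hom adjunction,
$\Psi$ is left adjoint to $\Phi$. The unit
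\[
 u:A\to\Phi\Psi(A)=\bR\Gamma(\scE\otimes\scE^\vee)
\]
sends $1$ to the identity of $\scE$, so $H^0(u)$ is the action map. Thus $u$ is
an isomorphism if and only if $\scE$ is acyclic and $\eta$ satisfies
(\textbf{E}).

\begin{lemma} \label{lm:PsiPhi}
One has $\Psi\Phi(\scF)\cong\scF$ for every $\scF\in D^b\coh Y$.
\end{lemma}

\begin{proof}
We have
\[
 \Psi\Phi(\scF)
 \cong\scE^\vee\otimes_AP_\bullet\otimes_A\bR\Gamma(\scE\otimes\scF)
 \cong\bR\pr_{1*}(\scK_\bullet\otimes\pr_2^*\scF)
 \cong\scF .
\]
The first isomorphism comes from Corollary \ref{cr:resolution} and the last
from Proposition \ref{pr:diagonal}. For the middle one, choose a finite affine
open cover $\{U_i\}$ of $Y$. If $\bR\Gamma$ and $\bR\pr_{1*}$ are computed by
the \v{C}ech complexes of $\{U_i\}$ and $\{Y\times U_i\}$, then the two sides
are the same complex.
\end{proof}

\begin{lemma} \label{lm:orthogonal}
Let $M,N\in D^b\module A$. If $\Ext^*_A(M,N)=0$, then $\Ext^*_A(N,M)=0$.
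\end{lemma}

\begin{proof}
The statement concerns $A$ alone, so we may take $\eta=\theta$. Then the unit
is an isomorphism on $A$, and hence on all bounded complexes of finitely
generated projective modules. So $\Psi$ is fully faithful. Put $\scF=\Psi(M)$
and $\scF'=\Psi(N)$. Both $Y$ and $X$ are Gorenstein 3-folds with trivial
canonical bundle, so that $\pi^!\scO_X\cong\scO_Y$. Grothendieck duality for
$\pi$ gives
\[
 \bR\Hom(\scF',\scF)
 \cong\bR\Hom(\scF^\vee\otimes^{\bL}\scF',\scO_Y)
 \cong\bR\Hom_R\big(\bR\Hom(\scF,\scF'),R\big)=0 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\eta$ be any generic parameter. Put $B=\Phi\Psi(A)=\Phi(\scE^\vee)$, and
form a distinguished triangle
\[
 A\xrightarrow{\;u\;}B\to C\to A[1]
\]
in $D^b\module A$. The morphism $\Psi(u)$ has a left inverse, namely the
counit. Its source is $\scE^\vee$, and its target is isomorphic to $\scE^\vee$
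by Lemma \ref{lm:PsiPhi}. A left invertible endomorphism of a vector bundle is
invertible, so $\Psi(C)=0$. By adjunction,
\[
 \Ext_A^*(C,B)\cong\Ext^*(\Psi(C),\scE^\vee)=0 .
\]
Lemma \ref{lm:orthogonal} now shows that the morphism $B\to C$ is zero.
Consequently
\[
 H^i(u):H^i(A)\to H^i(B)=\Ext^i(\scE,\scE)
\]
is surjective for every $i$. For $i\ne0$ the source is zero, so $\scE$ is
acyclic. For $i=0$ the map is also injective by Lemma \ref{lm:center}, which
proves (\textbf{E}).

It remains to see that $\scE$ is a generator. Let $\scF\in D^b\coh Y$. By
Lemma \ref{lm:PsiPhi}, the derived dual $\scF^\vee$ lies in the essential image
of $\Psi$. Hence $\scF$ is represented by a bounded complex whose terms are
direct summands of finite direct sums of copies of $\scE$. If
$\Ext^*(\scE,\scF)=0$, it follows that $\Hom(\scF,\scF)=0$, and so
$\scF\cong0$. This proves (\textbf{T}).
\end{proof}

\begin{thebibliography}{BKR01}

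\bibitem[Boc08]{Bocklandt}
R.~Bocklandt, \emph{Graded Calabi Yau algebras of dimension 3},
J. Pure Appl. Algebra \textbf{212} (2008), 14--32.

\bibitem[Bri99]{Bridgeland}
T.~Bridgeland, \emph{Equivalences of triangulated categories and Fourier--Mukai
transforms}, Bull. London Math. Soc. \textbf{31} (1999), 25--34.

\bibitem[BKR01]{BKR}
T.~Bridgeland, A.~King and M.~Reid, \emph{The McKay correspondence as an
equivalence of derived categories}, J. Amer. Math. Soc. \textbf{14} (2001),
535--554.

\bibitem[Gin06]{Ginzburg}
V.~Ginzburg, \emph{Calabi--Yau algebras}, arXiv:math/0612139.

\bibitem[IU08]{IU08}
A.~Ishii and K.~Ueda, \emph{On moduli spaces of quiver representations
associated with dimer models}, RIMS K\^oky\^uroku Bessatsu \textbf{B9} (2008),
127--141, arXiv:0710.1898.

\bibitem[IU16]{IU16}
A.~Ishii and K.~Ueda, \emph{Dimer models and crepant resolutions},
Hokkaido Math. J. \textbf{45} (2016), 1--42, arXiv:1303.4028.

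\bibitem[IN00]{IN}
Y.~Ito and H.~Nakajima, \emph{McKay correspondence and Hilbert schemes in
dimension three}, Topology \textbf{39} (2000), 1155--1191, arXiv:math/9803120.

\bibitem[Kin94]{King}
A.~King, \emph{Moduli of representations of finite-dimensional algebras},
Quart. J. Math. Oxford Ser. (2) \textbf{45} (1994), 515--530.

\bibitem[KN90]{KN}
P.~Kronheimer and H.~Nakajima, \emph{Yang--Mills instantons on ALE
gravitational instantons}, Math. Ann. \textbf{288} (1990), 263--307.

\bibitem[PS73]{PS}
C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et cohomologie
locale}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{42} (1973), 47--119.

\bibitem[VdB04]{VdB}
M.~Van den Bergh, \emph{Non-commutative crepant resolutions}, The legacy of
Niels Henrik Abel, Springer, Berlin, 2004, 749--770, arXiv:math/0211064.

\end{thebibliography}

\end{document}
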